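\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The regularized Benjamin--Ono equation with high powers]{Global well-posedness for the regularized Benjamin--Ono equation with high powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the equation
$$\partial_t u+\partial_x u+\partial_x(u^k)+H\partial_x\partial_t u=0$$
is globally well-posed for large data for \emph{every} even $k$, on the line and on the circle, down to the energy space $H^{1/2}$. Uniqueness is unconditional and the $H^1$ norm grows at most exponentially. The proof uses a Muckenhoupt weight built from the solution, and it also covers the nonlinearity $|u|^k$ for all real $k>1$. By a different argument, based on Hankel operators, we prove global well-posedness of the quintic equation in $H^s(\R)$, $s>\frac12$.
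\end{abstract}

\maketitle

\section{Background}

Long internal waves in a deep stratified fluid are governed by a balance between nonlinear steepening and a weak, non-local dispersion. One of the standard models for this balance is the regularized Benjamin--Ono equation \cite{AB}, \cite{BK}. With a general flux it reads:
\begin{equation}\label{eq}
(1+|D|)\partial_t u+\partial_x F(u)=0,\qquad u(0)=u_0.
\end{equation}
Here $u$ is real, $x$ belongs to $\R$ or $\T$, $H$ is the Hilbert transform, with symbol $-i\operatorname{sgn}\xi$, and $|D|=H\partial_x$. The basic example is $F(u)=u+u^k$. If we put
$$J=(1+|D|)^{-1},\qquad \cL=-\partial_xJ=H(1-J),$$
then \eqref{eq} becomes $\partial_tu=\cL F(u)$. For smooth $F$ this is an ODE in $H^s$, $s>\frac12$, whose solutions persist as long as they are bounded. They conserve the energy
$$E(u)=\int u\,(1+|D|)u\,dx\simeq\|u\|_{H^{1/2}}^2.$$

The energy just fails to control $L^\infty$. Moreover, $\cL$ has order zero, so there is no smoothing and there are no Strichartz estimates to make up the difference. The classical remedy is the Brezis--Gallou\"et inequality \cite{BG}: for $s>\frac12$,
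\begin{equation}\label{BG}
\|u\|_{L^\infty}\le C\big(s,\|u\|_{H^{1/2}}\big)\sqrt{\log(2+\|u\|_{H^s})}.
\end{equation}
For $n(t)=\log(2+\|u(t)\|_{H^s})$ it gives
\begin{equation}\label{naive}
n'(t)\le C\,n(t)^{\frac{k-1}{2}}.
\end{equation}
This is enough for global existence when $k=2$ (see \cite{AB}, \cite{BK}, \cite{ASB}, \cite{FRS}) and when $k=3$ (see \cite[Section 6]{KSW}). For larger $k$, \eqref{naive} allows blow-up in finite time. Recently, Barratt \cite{Ba} obtained global well-posedness in $H^{1/2}(\T)$ for low powers by an argument of Yudovich type, and pointed out that this argument breaks down for the quintic and all higher powers. The same obstruction appears for the half-wave equation, where Ozawa and Visciglia \cite{OV} gained one power over \eqref{naive} and reached $k=4$. To our knowledge, both global regularity for large data and uniqueness in the energy space have been open for \eqref{eq} for every $k\ge5$.

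Estimate \eqref{naive} is only sharp if $u$ \emph{remains} as large as \eqref{BG} permits, at the place where small scales are being created. We will show that the equation does not let this happen.

\subsection{The main results}

Our first theorem concerns fluxes $F\in C^1(\R)$ with $F(0)=0$ such that, for some real $k>1$ and some $c,C>0$,
\begin{equation}\label{hyp}
F(r)\ge c|r|^k-C,\qquad |F'(r)|\le C(1+|r|)^{k-1}.
\end{equation}
Up to a change of sign, these include $r\pm|r|^k$ and all non-constant polynomials of even degree which vanish at $0$. By a \emph{solution} on a compact interval $I$ we mean a function $u\in L^\infty(I;H^{1/2})$ which satisfies \eqref{eq} in the sense of distributions. Such a function is Lipschitz in time with values in $L^r$ for every $2\le r<\infty$, so the initial condition makes sense.

\begin{thm}\label{main}
Suppose that $F$ or $-F$ satisfies \eqref{hyp}. For every $u_0\in H^{1/2}$, on $\R$ or on $\T$, equation \eqref{eq} has a global solution $u\in C(\R;H^{1/2})$. It conserves $E$, it depends continuously on $u_0$, and it is the only solution on any interval containing $0$.

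If $u_0\in H^s$ with $\frac12<s\le1$, then $u\in C(\R;H^s)$ and
\begin{equation}\label{growth}
\|u(t)\|_{H^s}\le C\,(1+\|u_0\|_{H^s})^2\,e^{C|t|},
\end{equation}
where $C$ depends only on $F$, $s$ and $E(u_0)$. If $F$ is smooth, \eqref{eq} is globally well-posed in $H^s$ for all $s\ge\frac12$.
\end{thm}

Notice that there is no restriction on the size of $k$ or of the data. By \eqref{BG} and \eqref{growth}, the amplitude of an $H^s$ solution is $O(\sqrt{|t|})$ for large $|t|$. For comparison, the bound on the $H^s$ norm given in \cite{FRS} for $k=2$ is a double exponential.

The proof of Theorem \ref{main} needs $F$ to be bounded on one side. The first open power, $k=5$, therefore requires another argument:

\begin{thm}\label{quintic}
Let $F$ be a real polynomial of degree five with $F(0)=0$, and let $u_0\in H^s(\R)$ with $s>\frac12$. Then the $H^s$ solution of \eqref{eq} is global, and
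$$\|u(t)\|_{L^\infty}\le Ce^{C|t|},\qquad \|u(t)\|_{H^s}\le\exp\big(Ce^{C|t|}\big),$$
where $C$ depends only on $F$, $s$ and $\|u_0\|_{H^s}$.
\end{thm}

Thus, on the line, smooth solutions with $F(u)=u\pm u^k$ are global for all $k\le6$ and for all even $k$.

\emph{Remark:} We do not settle the odd powers $k\ge7$. For $k=5$ we treat neither the circle nor the endpoint $s=\frac12$.

\subsection{The idea of the proofs}

Applying $H$ to the equation, on $\R$ or on $\T$, we find
\begin{equation}\label{flux}
\partial_t Hu=-F(u)+JF(u).
\end{equation}
This is the conservation law \eqref{eq} integrated in $x$, and it plays the role that Kato's local smoothing identity \cite{Ka} plays for KdV. The last term is bounded by the energy. Hence the weight $e^{Hu}$ \emph{decays} at the rate $|u|^k$, while perturbations of $u$ grow only at the rate $|u|^{k-1}$. Weights which absorb growth in this manner go back to Alinhac \cite{Al}, and were used by Bresch and Jabin \cite{BJ} for compressible fluids. Here the weight has to be moved across a singular integral. That is possible because the exponential of an $H^{1/2}$ function is an $A_2$ weight, whose characteristic is controlled by the $H^{1/2}$ norm.

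When $k$ is odd, it is $F'(u)$ which has a sign, and we look for a second conservation law whose flux is $F'(u)$. G\'erard and Grellier \cite{GG} discovered a Lax pair of Hankel operators for the cubic Szeg\H{o} equation; see also \cite{Po} for the line and \cite{Th} for a quadratic equation. We show that the Hankel operator of a solution of \eqref{eq} satisfies such a Lax equation up to controllable errors. A computation of Helton--Howe type \cite{HH} then shows, roughly, that its singular vectors cross a given point at a rate proportional to $F'(u)$. Since the energy limits the number of large singular values, $|u|$ turns out to be of size $n^{1/3}$ on average in time, instead of $n^{1/2}$. As in \cite{OV}, the effective rate of growth is $|u|^{k-2}$, and for $k=5$ this closes the estimate.

\section{The proof of Theorem \ref{main}}

If $u(t,x)$ solves \eqref{eq}, then so does $u(-t,-x)$, while $u(-t,x)$ solves the equation with $-F$. We may therefore assume that $F$ satisfies \eqref{hyp} and that $t\ge0$. We write
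$$[b]^2=\iint\frac{|b(x)-b(x')|^2}{|x-x'|^2}\,dx\,dx',$$
so that $\|b\|_{H^{1/2}}\simeq\|b\|_{L^2}+[b]$. We need three lemmas.

\begin{lemm}\label{weight}
Let $b$ be real with $\|b\|_{H^{1/2}}\le M$. Then $\|e^b-1\|_{L^r}\le C(M,r)$ for $2\le r<\infty$, and for all $g\in L^2$,
\begin{equation}\label{wL}
\int e^b|\cL g|^2\,dx\le C(M)\int e^b|g|^2\,dx.
\end{equation}
\end{lemm}

\begin{proof}
Recall the Sobolev inequality $\|b\|_{L^q}\le C\sqrt q\,\|b\|_{H^{1/2}}$, $2\le q<\infty$. The first assertion follows by expanding the exponential:
$$\|e^b-1\|_{L^r}\le\sum_{j\ge1}\frac{(CM\sqrt{jr})^j}{j!}.$$
Let $b_I$ be the mean of $b$ over an interval $I$. We rescale $I$ to unit length, which does not change the seminorm, and extend $b-b_I$ from this interval to a function in $H^{1/2}(\R)$. The same inequality gives
$$\Big(\frac1{|I|}\int_I|b-b_I|^q\Big)^{1/q}\le C\sqrt q\,[b].$$
Hence the means of $e^{\pm(b-b_I)}$ over $I$ are at most $C(M)$, and
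$$\sup_I\Big(\frac1{|I|}\int_Ie^b\Big)\Big(\frac1{|I|}\int_Ie^{-b}\Big)\le C(M).$$
By the theorem of Hunt, Muckenhoupt and Wheeden \cite{HMW}, which holds on $\R$ and on $\T$, the projection onto positive frequencies is bounded on $L^2(e^bdx)$, with a norm controlled by this supremum. Conjugating by a modulation, we get the same bound for the projection $P_{>\xi}$ onto frequencies larger than $\xi$. Finally,
$$i\cL=-1+\int_\R P_{>\xi}\,\frac{d\xi}{(1+|\xi|)^2},$$
as one sees by comparing symbols. This gives \eqref{wL}.
\end{proof}

\begin{lemm}\label{diff}
Let $u_1,u_2$ be solutions on $[0,T]$ whose $H^{1/2}$ norms are at most $M$. Put
$$f=u_1-u_2,\qquad \omega=\exp(Hu_1+Hu_2).$$
Then, with $C=C(F,M)$,
\begin{equation}\label{wdiff}
\int\omega(t)f(t)^2\,dx\le e^{Ct}\int\omega(0)f(0)^2\,dx,
\end{equation}
\begin{equation}\label{holder}
\|f(t)\|_{L^2}^3\le Ce^{Ct}\|f(0)\|_{L^2}.
\end{equation}
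\end{lemm}

\begin{proof}
Let $\rho=1+|u_1|+|u_2|$ and $g=F(u_1)-F(u_2)$. Then
$$\partial_tf=\cL g,\qquad |g|\le C\rho^{k-1}|f|.$$
The functions $f$, $\partial_tf$, $\partial_tHu_j$, $\rho-1$ and $\omega^{\pm1}-1$ are bounded in $L^r$ for each $2\le r<\infty$, uniformly in time. For almost every $x$, the functions $f$ and $Hu_j$ are absolutely continuous in $t$. We may thus differentiate $\int\omega f^2$ under the integral sign.

Since $\|JF(u_j)\|_{L^\infty}\le C\|F(u_j)\|_{L^2}\le C$, identity \eqref{flux} and assumption \eqref{hyp} give
$$\partial_t\omega\le(C-c\rho^k)\,\omega.$$
Now let
$$b=Hu_1+Hu_2-(k-1)\log\rho.$$
As $\log\rho$ is a Lipschitz function of $(u_1,u_2)$ which vanishes at the origin, we have $\|b\|_{H^{1/2}}\le C$. By the Cauchy--Schwarz inequality and \eqref{wL},
$$\int\omega|f||\cL g|\le\Big(\int\omega\rho^{k-1}f^2\Big)^{1/2}\Big(\int e^b|\cL g|^2\Big)^{1/2}\le C\int\omega\rho^{k-1}f^2.$$
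Therefore,
$$\frac d{dt}\int\omega f^2\le\int\big(C+C\rho^{k-1}-c\rho^k\big)\,\omega f^2\le C\int\omega f^2,$$
which proves \eqref{wdiff}. For \eqref{holder}, observe that $\int\omega^{\pm1}f^2\le\|\omega^{\pm1}f\|_{L^2}\|f\|_{L^2}\le C\|f\|_{L^2}$ at every time. Hence
$$\|f(t)\|_{L^2}^4\le\int\omega(t)f(t)^2\int\omega(t)^{-1}f(t)^2\le Ce^{Ct}\|f(0)\|_{L^2}\|f(t)\|_{L^2}.$$
\end{proof}

\begin{lemm}\label{Hs}
If $u_0\in H^s$ with $\frac12<s\le1$, there is a solution $u\in C([0,\infty);H^s)$ which conserves $E$ and satisfies \eqref{growth}.
\end{lemm}

\begin{proof}
In this range of $s$ we have $\|F(u)\|_{H^s}\le C(\|u\|_{L^\infty})\|u\|_{H^s}$. For a time $T$ depending only on $\|u_0\|_{H^s}$, the map $u\mapsto u_0+\int_0^t\cL F(u)$ therefore preserves the set of $u\in C([0,T];L^2)$ with $\sup_t\|u\|_{H^s}\le2\|u_0\|_{H^s}$. This set is closed in $C([0,T];L^2)$, and the map is a contraction on it. The fixed point is Lipschitz in time with values in $H^s$.

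We have $\frac d{dt}E(u)=2\langle F(u),\partial_xu\rangle$, where the pairing is that of $H^{1/2}$ with $H^{-1/2}$. The pairing vanishes for smooth $u$. It also vanishes for $u\in H^s$, because $u_j\to u$ in $H^s$ implies $F(u_j)\rightharpoonup F(u)$ in $H^{1/2}$. So $E$ is conserved.

Now apply \eqref{wdiff} to $u$ and its translate $u(t,\cdot+h)$:
$$\|u(t,\cdot+h)-u(t)\|_{L^2}\le\exp\big(Ct+\|Hu_0\|_{L^\infty}+\|Hu(t)\|_{L^\infty}\big)\,\|u_0(\cdot+h)-u_0\|_{L^2}.$$
Since $h$ is arbitrary, the same inequality holds between the $\dot H^s$ seminorms of $u(t)$ and $u_0$. Using \eqref{BG} for $Hu$, we see that $n(t)=\log(2+\|u(t)\|_{H^s})$ satisfies
$$n(t)\le n(0)+C(1+t)+C\sqrt{n(0)}+C\sqrt{n(t)}.$$
Thus $n(t)\le2n(0)+C(1+t)$. This is \eqref{growth}, and it shows that the solution is global.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Uniqueness follows from \eqref{holder}, and the assertions for $\frac12<s\le1$ are contained in Lemma \ref{Hs}.

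Given $u_0\in H^{1/2}$, take $u_0^j\in H^1$ converging to $u_0$ in $H^{1/2}$. The corresponding solutions are bounded in $H^{1/2}$. By \eqref{holder} they converge in $L^2$, hence in every $L^r$ with $2\le r<\infty$, locally uniformly in time. The limit $u$ is a global solution with $E(u(t))\le E(u_0)$. By uniqueness, the same construction started from $u(t)$ returns $u$, so the reverse inequality holds as well.

Suppose next that $u_0^j$ is any sequence converging to $u_0$ in $H^{1/2}$, and that $t_j\to t$. Then $u^j(t_j)\to u(t)$ in $L^2$ by \eqref{holder}, and $E(u^j(t_j))\to E(u(t))$. Hence the convergence holds in $H^{1/2}$. This gives continuity in time, as well as continuous dependence, uniformly on compact time intervals.

Finally, let $F$ be smooth and $s>\frac12$. Then $\cL F$ is a smooth vector field on $H^s$ which obeys the tame estimate $\|F(u)\|_{H^s}\le C(\|u\|_{L^\infty})\|u\|_{H^s}$. Since \eqref{growth}, with the exponent $\min(s,1)$, bounds $\|u\|_{L^\infty}$ on bounded time intervals, its flow is global.
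\end{proof}

\emph{Remark:} The symbol $1+|\xi|$ can be replaced by any even $m(\xi)\ge c>0$ such that $m(\xi)=|\xi|+O(1)$ and $\xi/m(\xi)$ is continuous and of bounded variation. One takes for $J$ the multiplier $1-|\xi|/m(\xi)$, which still maps $L^2$ to $L^\infty$, and integrates against $d(\xi/m(\xi))$ in Lemma \ref{weight}. This covers the regularized intermediate long wave equation, $m=1+\xi\coth(h\xi)-\frac1h$, and also $m=\sqrt{1+\xi^2}$.

\section{The quintic equation}

We turn to Theorem \ref{quintic}. By the symmetries above, we may assume that the leading coefficient of $F$ is positive and that $t\ge0$. Let $u\in C^1([0,T];H^s(\R))$ be a solution and let $\alpha=\min(\frac14,s-\frac12)$. Until the last proof, constants depend only on $F$, $\alpha$ and $E(u_0)$.

We work in the upper half-plane $\Hp=\{z=x+iy:y>0\}$, with Lebesgue measure $dA$ and with the distance $d$ of the hyperbolic metric $|dz|/y$. Let $P[g]$ be the Poisson extension of $g$, and write $u(t,z)=P[u(t)](z)$. The derivative $u_z=\partial_zu$ is holomorphic, and $|\nabla u|=2|u_z|$. Set
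$$R(t,z)=1+|u(t,z)|,\qquad \Phi(t,z)=P[F'(u(t))](z).$$
The conservation of energy, the embedding $H^{1/2}\subset BMO$ and the John--Nirenberg inequality give
\begin{equation}\label{BMO}
\int_\Hp|u_z|^2dA\le C,\qquad y|u_z|\le C,\qquad P\big[|u-u(z)|^q\big](z)\le C_q\quad(1\le q<\infty).
\end{equation}
From these bounds and Jensen's inequality we get
\begin{equation}\label{R}
\begin{gathered}
R(z)\le C\big(1+d(z,w)\big)R(w),\qquad cR^4-C\le\Phi\le CR^4,\\
P\big[F''(u)^2\big]\le CR^6.
\end{gathered}
\end{equation}
We will measure regularity by the H\"older seminorm
$$N(t)=\sup_{z\in\Hp}y^{1-\alpha}|u_z(t,z)|.$$
It is dominated by the $H^s$ norm, and so it is continuous in $t$. The theorem will be obtained by iterating the following statement.

\begin{prop}\label{step}
There are $\tau\in(0,1]$ and $n_0\ge2$ such that, if $T\le\tau$, $n\ge n_0$ and $N(0)\le e^{\alpha n/4}$, then $N(t)\le e^{\alpha n}$ on $[0,T]$.
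\end{prop}

A \emph{path} on $[0,t]$ is a right-continuous step function $z:[0,t]\to\Hp$ with finitely many jumps; a jump at the final time is allowed. Its \emph{length} $\ell(z)$ is the sum of the hyperbolic lengths of its jumps. We put $\kappa=n^{1/3}$ and take $T\le\tau\le1$. No constant $C$ below depends on $n$ or $\tau$.

\medskip
\emph{Bootstrap assumptions:} For all $t\in[0,T]$ and all paths $z$ on $[0,T]$,
\begin{equation}\label{B1}
N(t)\le e^{\alpha n},
\end{equation}
\begin{equation}\label{B2}
\int_0^TR(t,z(t))^4\,dt\le\kappa\,\big(n+\ell(z)\big).
\end{equation}

These are in force in Lemmas \ref{current}--\ref{chain}. The Cauchy--Schwarz inequality on the Fourier side gives $|u(z)|^2\le C\log(2+1/y)$. Together with \eqref{B1}, this implies
\begin{equation}\label{deep}
|u(x+iy)-u(x+ie^{-n})|\le C\quad(0<y\le e^{-n}),\qquad \|u\|_{L^\infty}\le C\sqrt n.
\end{equation}

\subsection{An approximate conservation law}

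Let $\Pi=\frac12(1+iH)$ and $\Pi^\perp=1-\Pi$. For a bounded function $b$, define
$$\Gamma_b=\Pi b\Pi^\perp,\qquad \cT_b=\Pi b\Pi.$$
We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert--Schmidt norms of operators on $L^2(\R)$. Let $K(b_1,\dots,b_m)$ be the operator with kernel
$$\frac1{2\pi i}\,\frac{\prod_{j=1}^m\big(b_j(x)-b_j(x')\big)}{x-x'}.$$
Thus $K(b)=[\Pi,b]$, and $\Gamma_b=\Pi K(b)=K(b)\Pi^\perp$. In particular $\|\Gamma_b\|_2\le C[b]$. Schatten class bounds for such higher commutators are due to Janson and Peetre \cite{JP}. We include a proof of the one we need.

\begin{lemm}\label{trace}
For $m\ge2$ and $b_j\in H^{1/2}$ we have $\|K(b_1,\dots,b_m)\|_1\le C_m\prod_j[b_j]$.
\end{lemm}

\begin{proof}
Up to a null set, $\R^2$ is the disjoint union of the squares $I\times I'$, where $I,I'$ are non-adjacent dyadic intervals of equal length with adjacent parents. Let $I^*$ be the union of the two parents, and let
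$$\beta_j(I^*)=\Big(\frac1{|I^*|}\int_{I^*}|b_j-(b_j)_{I^*}|^{2m}\Big)^{1/2m}.$$
Subtract the means over $I^*$ and expand the numerator of the kernel. On $I\times I'$ it becomes a sum of $2^m$ kernels of rank one. By H\"older's inequality, each has trace norm at most $C|I|\prod_j\beta_j(I^*)$. If $x_0$ is the midpoint of the gap between $I$ and $I'$, then on $I\times I'$,
$$\frac1{x-x'}=\pm\int_0^\infty e^{-r|x-x_0|}e^{-r|x'-x_0|}\,dr,$$
and both exponentials are at most $e^{-r|I|/2}$. So the part of the operator coming from $I\times I'$ has trace norm at most $C\prod_j\beta_j(I^*)$.

The Sobolev--Poincar\'e inequality for $H^{\frac12-\frac1{2m}}\subset L^{2m}$ gives
$$\beta_j(I^*)^2\le C\iint_{I^*\times I^*}\Big(\frac{|x-x'|}{|I^*|}\Big)^{1/m}\frac{|b_j(x)-b_j(x')|^2}{|x-x'|^2}\,dx\,dx'.$$
Summing a geometric series, we see that the sum of $\beta_j(I^*)^2$ over all squares is at most $C[b_j]^2$. A product of two or more square summable sequences is summable, and the lemma follows.
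\end{proof}

Let us denote
$$\Theta(t)=1+\int_\Hp R^2|u_z|^2\,dA.$$

\begin{lemm}\label{current}
Let $I\subset[0,T]$ be an interval, let $\lambda>0$, and let $[w,z]$ be the geodesic segment joining two points of $\Hp$. Then
\begin{multline*}
\Big|\int_I\big(\Phi(t,z)-\Phi(t,w)\big)dt\Big|\\
\le C\lambda^2+C\int_I(\lambda\Theta+n)\,dt+\frac C\lambda\int_I\int_{[w,z]}R(t,\zeta)^3\,\frac{|d\zeta|}{\im\zeta}\,dt.
\end{multline*}
\end{lemm}

\begin{proof}
Put $a=F'(u)$ and $\Gamma=\Gamma_u$.

\emph{Step 1: two commutator identities.} Since $F$ has degree five,
$$F(p)-F(q)-\frac{F'(p)+F'(q)}2(p-q)=-\frac{(p-q)^3}{12}F'''\Big(\frac{p+q}2\Big)-\frac{(p-q)^5}{480}F^{(5)}.$$
The right-hand side is a linear combination of $(p-q)^3$, $(p-q)^2(p^2-q^2)$, $(p-q)(p^2-q^2)^2$ and $(p-q)^5$. Dirichlet's principle, applied to the extension $u(z)^2$ of $u^2$, gives $[u^2]^2\le C\Theta$. By Lemma \ref{trace},
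\begin{equation}\label{trap}
K(F(u))=\tfrac12\big(aK(u)+K(u)a\big)+\cE,\qquad\|\cE\|_1\le C\Theta.
\end{equation}
Similarly, $F'(p)-F'(q)-(p-q)F''(q)$ equals $(p-q)^2$ times a quadratic polynomial in $p,q$. By Lemma \ref{trace} and \eqref{deep},
\begin{equation}\label{tayl}
K(a)=K(u)F''(u)+\cE',\qquad\|\cE'\|_1\le C(1+\|u\|_{L^\infty})^2\le Cn.
\end{equation}

\emph{Step 2: the Lax equation.} The operator $\Gamma_b$ depends only on $\Pi b$, and $\Pi H=-i\Pi$. Hence the equation and \eqref{trap} give
$$i\partial_t\Gamma=\tfrac12\big(\cT_a\Gamma+\Gamma\,\Pi^\perp a\Pi^\perp\big)+X,\qquad X=\Pi\cE\Pi^\perp-\Gamma_{JF(u)}.$$
Here $\Gamma$ is $C^1$ in time in the Hilbert--Schmidt norm, and $\|\Gamma\|_2+\|\Gamma_{JF(u)}\|_2\le C$. Let
$$S=(1+\lambda^2\Gamma\Gamma^*)^{-1},\qquad Q=1-S.$$
Then $\|Q\|_1\le C\lambda^2$ and $\|S\Gamma\|\le1/\lambda$. Since $a$ is real, the terms containing $\Pi^\perp a\Pi^\perp$ cancel in $\partial_t(\Gamma\Gamma^*)$, and we find
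$$\partial_tQ=\lambda^2S\,\partial_t(\Gamma\Gamma^*)\,S=-\tfrac i2[\cT_a,Q]+i\lambda^2S(\Gamma X^*-X\Gamma^*)S.$$
The last term has trace norm at most
$$2\lambda^2\big(\|S\Gamma\|\,\|\cE\|_1+\|\Gamma\|_2\|\Gamma_{JF(u)}\|_2\big)\le C(\lambda\Theta+\lambda^2).$$

We test this equation against the real function
$$\eta(x)=2\im\int_w^z\frac{d\bar\zeta}{x-\bar\zeta},\qquad|\eta|\le2\pi.$$
The quantity $\Lambda(t)=\tr(Q\cT_\eta)$ satisfies $|\Lambda|\le C\lambda^2$. We have $\tr([\cT_a,Q]\cT_\eta)=\tr(Q[\cT_\eta,\cT_a])$ and $[\cT_\eta,\cT_a]=\Gamma_a\Gamma_\eta^*-\Gamma_\eta\Gamma_a^*$. Therefore,
\begin{equation}\label{Lam}
\big|\Lambda'(t)-\im\tr(Q\Gamma_a\Gamma_\eta^*)\big|\le C(\lambda\Theta+\lambda^2).
\end{equation}

\emph{Step 3: the flux.} For $b(x)=(x-\bar\zeta)^{-1}$ we have $\Gamma_{\bar b}=0$, while $\Gamma_b=K(b)$ has the kernel $\frac i{2\pi}b(x)b(x')$. It follows that $\Gamma_\eta^*$ has the kernel
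\begin{equation}\label{ker}
\frac1{2\pi}\int_{[w,z]}\frac{d\zeta}{(x-\zeta)(x'-\zeta)},
\end{equation}
which is a superposition of kernels of rank one. Consequently,
$$\tr(\Gamma_a\Gamma_\eta^*)=\tr(a\Gamma_\eta^*)=\frac1{2\pi}\int_\R a(x)\Big(\frac1{x-z}-\frac1{x-w}\Big)dx.$$
The imaginary part of this is $\frac12(\Phi(z)-\Phi(w))$.

Since $Q=1-S$, it remains to bound the trace of $S\Gamma_a\Gamma_\eta^*$. By \eqref{tayl},
$$S\Gamma_a\Gamma_\eta^*=(S\Gamma)\,F''(u)\Gamma_\eta^*+S\Pi\cE'\Gamma_\eta^*.$$
The second term has trace norm at most $Cn$. For the first we use $\|S\Gamma\|\le1/\lambda$ and, by \eqref{ker} and \eqref{R},
$$\|F''(u)\Gamma_\eta^*\|_1\le\frac12\int_{[w,z]}P\big[F''(u)^2\big](\zeta)^{1/2}\,\frac{|d\zeta|}{\im\zeta}\le C\int_{[w,z]}R^3\,\frac{|d\zeta|}{\im\zeta}.$$
Integrating \eqref{Lam} over $I$, and recalling that $|I|\le1$, we obtain the lemma.
\end{proof}

\subsection{Closing the bootstrap}

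Assumption \eqref{B2} provides a substitute for the function $-Hu$ of the previous section. Define
$$\Psi(t,z)=\sup\Big\{\int_0^tR(t',\zeta(t'))^4\,dt'-\kappa\,\ell(\zeta)\Big\},$$
where the supremum is over all paths $\zeta$ on $[0,t]$ with $\zeta(t)=z$. Then
\begin{equation}\label{Psi}
0\le\Psi\le\kappa n,\qquad|\Psi(t,z)-\Psi(t,w)|\le\kappa\,d(z,w),\qquad\partial_t\Psi\ge R^4.
\end{equation}
Indeed, the upper bound is \eqref{B2}, the second inequality follows by changing the final value of a path, and the third by prolonging a path by a constant. Also, $\Psi$ is Lipschitz in $t$, because $R$ is bounded and a path does not get longer if we stop it early and jump to its final value.

We also need the equation for $u_z$. Let
$$G(z)=P[F(u)](z)-F(u(z)),\qquad h=\partial_zP[JF(u)].$$
Since $\partial_zP[Hg]=-i\,\partial_zP[g]$, we have
\begin{equation}\label{uz}
i\partial_tu_z=F'(u(z))\,u_z+\partial_zG-h.
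\end{equation}
The first term on the right only rotates $u_z$. As $JF(u)$ is bounded in $H^1$,
\begin{equation}\label{h}
\int_\Hp|h|^2dA\le C,\qquad y|h|\le Cy^\alpha.
\end{equation}
To estimate $G$, fix $z$ and consider the function $r=F(u)-F(u(z))-F'(u(z))(u-u(z))$ on $\R$. At the point $z$ we have $G=P[r]$ and $\partial_zG=\partial_zP[r]$, and $y|\partial_zP[r]|\le P[|r|]$. Moreover, $|r|\le CR(z)^3\sum_{j=2}^5|u-u(z)|^j$. Split off the factor $|u-u(z)|^{3/2}$, and use H\"older's inequality with exponents $\frac43$ and $4$, together with \eqref{BMO}. This gives
\begin{equation}\label{G}
|G|+y|\partial_zG|\le CR^3\gamma^{3/4},\qquad\text{where }\gamma(z)=P\big[|u-u(z)|^2\big](z)\le C.
\end{equation}

\begin{lemm}\label{energy}
We have $\displaystyle\int_0^T\Theta\,dt\le C\tau^{1/2}n^{2/3}$.
\end{lemm}

\begin{proof}
We first claim that
\begin{equation}\label{cubic}
\int_\Hp|u_z||G|\,\frac{dA}y\le C\int_\Hp R^3|u_z|^2dA.
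\end{equation}
By Green's formula,
$$\gamma(z)=\frac1\pi\int_\Hp g(d(z,w))\,|\nabla u(w)|^2dA(w),\qquad g(r)=\log\coth\frac r2.$$
The measure $|\nabla u|^2dA$ has bounded mass, so $\gamma(z)^{3/2}\le C\int g(d(z,w))^{3/2}|\nabla u(w)|^2dA(w)$. In hyperbolic polar coordinates about $w$, \eqref{R} gives
$$\int_\Hp R(z)^3g(d(z,w))^{3/2}\,\frac{dA(z)}{y^2}\le CR(w)^3\int_0^\infty(1+r)^3g(r)^{3/2}\sinh r\,dr.$$
The last integral converges, since $g(r)\sim2e^{-r}$ at infinity. Hence
$$\int_\Hp R^3\gamma^{3/2}\,\frac{dA}{y^2}\le C\int_\Hp R^3|u_z|^2dA,$$
and \eqref{cubic} follows from \eqref{G} and the Cauchy--Schwarz inequality.

Because $u_z$ is holomorphic, \eqref{uz} gives the local energy identity
$$\partial_t|u_z|^2=2\im\partial_z\big(\overline{u_z}\,G\big)-2\im\big(\overline{u_z}\,h\big).$$
Every term in it belongs to $L^1(\Hp)$. We multiply by $\Psi$ and integrate by parts in $t$ and in $z$. There are no boundary terms in $z$: we have $|u_z||G|/y\in L^1(\Hp)$ by \eqref{cubic}, and there are compactly supported cutoffs $\chi_j\uparrow1$, depending only on $d(i,z)$, with $y|\nabla\chi_j|\le1/j$. Using \eqref{Psi}, \eqref{h} and \eqref{cubic}, we get
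$$Y:=\int_0^T\!\!\int_\Hp R^4|u_z|^2\,dA\,dt\le C\kappa n+C\kappa\int_0^T\!\!\int_\Hp R^3|u_z|^2\,dA\,dt.$$
Now $C\kappa R^3\le\frac12R^4+C'\kappa^4$ and $\kappa^4=\kappa n=n^{4/3}$. Thus $Y\le Cn^{4/3}$, and $\int_0^T\Theta\le T+C(TY)^{1/2}$ gives the lemma.
\end{proof}

\begin{lemm}\label{chain}
If $\tau$ is small enough, then \eqref{B2} holds with $\kappa/2$ in place of $\kappa$.
\end{lemm}

\begin{proof}
Given a path $z$, let $\sigma(t)$ be the length of its restriction to $[0,t]$. The level sets of $\lfloor\sigma/n\rfloor$ divide $[0,T)$ into at most $1+\ell(z)/n$ intervals. The restriction of $z$ to any one of them, prolonged by constants, is a path of length less than $n$. So it suffices to prove that
\begin{equation}\label{goal}
\int_0^TR(t,z(t))^4\,dt\le C\tau^{1/8}n^{4/3}\qquad\text{whenever }\ell(z)<n.
\end{equation}

We use a chaining argument. For $j\ge0$, the level sets of $\lfloor2^j\sigma/n\rfloor$ form a partition $\mathcal P_j$ of $[0,T)$ into at most $2^j$ intervals, and these partitions are nested. Let $z_j$ be the path which, on each interval of $\mathcal P_j$, equals the value of $z$ at its left endpoint (with no jump at time $T$). Then, for $t<T$,
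$$\ell(z_j)\le n,\qquad d(z_j(t),z(t))\le2^{-j}n,\qquad d(z_{j-1}(t),z_j(t))\le2^{1-j}n.$$
For $j\ge1$ and $0\le\theta\le1$, let $\zeta_{j,\theta}(t)$ be the point a fraction $\theta$ of the way along the geodesic from $z_{j-1}(t)$ to $z_j(t)$. This path has fewer than $2^j$ jumps and stays within $2^{1-j}n$ of $z_j$, so its length is at most $5n$. By \eqref{B2} and H\"older's inequality,
\begin{equation}\label{R3}
\int_0^TR(t,\zeta_{j,\theta}(t))^3\,dt\le\tau^{1/4}(6\kappa n)^{3/4}\le C\tau^{1/4}n.
\end{equation}

On each interval of $\mathcal P_j$, apply Lemma \ref{current} to the points $z_j$ and $z_{j-1}$ with
$$\lambda=\lambda_j:=\tau^{1/8}\,(2^{-j}n)^{2/3}.$$
Adding the results and using Lemma \ref{energy} and \eqref{R3}, we obtain
\begin{equation}\label{level}
\begin{aligned}
\Big|\int_0^T\big(&\Phi(t,z_j(t))-\Phi(t,z_{j-1}(t))\big)dt\Big|\\
&\le C\Big(2^j\lambda_j^2+\lambda_j\tau^{1/2}n^{2/3}+\tau n+\frac{2^{-j}n}{\lambda_j}\,\tau^{1/4}n\Big)\\
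&\le C\,2^{-j/3}\tau^{1/8}n^{4/3}+C\tau n.
\end{aligned}
\end{equation}

The path $z_0$ is a constant $x+iy$. Let $\tilde y$ be the point of $[e^{-n},1]$ nearest to $y$, and let $\tilde z_0=x+i\tilde y$. Then $R(z_0)\le CR(\tilde z_0)$, by \eqref{deep} and because $R\le C$ on $\{y\ge1\}$. Moreover $d(\tilde z_0,x+i)\le n$ and $|\Phi(x+i)|\le C$. We apply Lemma \ref{current} on $[0,T]$ to $\tilde z_0$ and $x+i$ with $\lambda=\lambda_0$. Since \eqref{R3} also holds for constant paths, the right-hand side is bounded as in \eqref{level} with $j=0$. In view of \eqref{R}, this gives
$$\int_0^T\Phi(t,z_0)\,dt\le C\int_0^T\Phi(t,\tilde z_0)\,dt+C'\tau\le C\tau^{1/8}n^{4/3}.$$

Finally, let $j_*$ be the first index with $2^{j_*}\ge n$. Then $d(z_{j_*}(t),z(t))\le1$, so $R(z(t))^4\le C\Phi(z_{j_*}(t))+C'$ by \eqref{R}. Summing \eqref{level} over $1\le j\le j_*$ and using $nj_*\le Cn^{4/3}$, we arrive at \eqref{goal}.
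\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Assume \eqref{B1} and \eqref{B2}. Lemma \ref{chain} improves \eqref{B2}, and we now improve \eqref{B1}. By \eqref{uz}, \eqref{h} and \eqref{G},
\begin{equation}\label{int}
y|u_z(t,z)|\le(N(0)+C)\,y^\alpha+C\int_0^tR(t',z)^3\gamma(t',z)^{1/2}\,dt'.
\end{equation}
With a constant $C_1>0$ to be chosen, put
$$\psi(t,z)=\frac\alpha{4\kappa}\Psi(t,z)+C_1nt,\qquad M=\sup_{t\le T,\;z\in\Hp}y^{1-\alpha}e^{-\psi(t,z)}|u_z(t,z)|<\infty.$$
By \eqref{Psi}, $\psi(t,\cdot)$ is $\frac\alpha4$-Lipschitz for the hyperbolic distance. Given $x'\in\R$, join $z$ to $x'$ by going up to the height $|x'-z|$, then horizontally, and then down. The horizontal piece has hyperbolic length at most $1$. Per unit of hyperbolic length, the logarithm of $y^\alpha e^\psi$ increases by at most $\frac{5\alpha}4$ on the way up and decreases by at least $\frac{3\alpha}4$ on the way down. Integrating $|\nabla u|$ along this curve, we get
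$$|u(t,x')-u(t,z)|\le CMy^\alpha e^{\psi(t,z)}\Big(\frac{|x'-z|}y\Big)^{5\alpha/4}.$$
Since $\frac{5\alpha}2<1$, the square of the last factor has a bounded Poisson integral at $z$. So $\gamma^{1/2}\le CMy^\alpha e^\psi$, and \eqref{int} becomes
$$y^{1-\alpha}|u_z(t,z)|\le N(0)+C+C_0M\int_0^tR(t',z)^3e^{\psi(t',z)}\,dt',$$
with $C_0$ independent of $C_1$. By \eqref{Psi} and Young's inequality, we can fix $C_1$, depending only on $C_0$ and $\alpha$, so that
$$\partial_t\psi\ge\frac\alpha{4\kappa}R^4+C_1\kappa^3\ge2C_0R^3.$$
The integral term is then at most $\frac12Me^{\psi(t,z)}$. As $\psi\ge0$, it follows that $M\le2(N(0)+C)$. If $C_1\tau\le\alpha/4$, we also have $\psi\le\alpha n/2$. Hence, for $n_0$ large,
$$N(t)\le2(N(0)+C)\,e^{\alpha n/2}\le Ce^{3\alpha n/4}\le\tfrac12e^{\alpha n}.$$

Since $N$ is continuous and $R$ is bounded, the two assumptions hold on a short initial interval. For the same reason, whenever their improved forms hold on $[0,T']$, the assumptions hold slightly beyond $T'$. The set of $T'$ for which they hold is closed, so they hold on all of $[0,T]$.
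\end{proof}

\begin{proof}[Proof of Theorem \ref{quintic}]
Choose $n\ge n_0$ with $N(0)\le e^{\alpha n/4}$. The energy is conserved, so Proposition \ref{step} applies with the same $\tau$ on successive intervals. By induction, $N(t)\le\exp(\alpha4^jn)$ for $j\tau\le t\le(j+1)\tau$, as long as the solution exists. By \eqref{deep},
$$\|u(t)\|_{L^\infty}\le C\,2^{t/\tau}\sqrt n.$$
Inserting this in
$$\frac d{dt}\|u\|_{H^s}\le C(1+\|u\|_{L^\infty})^4\|u\|_{H^s}$$
gives the stated bound on the $H^s$ norm. In particular, the solution is global.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} J. P. Albert and J. L. Bona, \emph{Comparisons between model equations for long waves}, J. Nonlinear Sci. 1 (1991), 345--374.

\bibitem{Al} S. Alinhac, \emph{The null condition for quasilinear wave equations in two space dimensions I}, Invent. Math. 145 (2001), 597--618.

\bibitem{ASB} J. Angulo, M. Scialom and C. Banquet, \emph{The regularized Benjamin--Ono and BBM equations: well-posedness and nonlinear stability}, J. Differential Equations 250 (2011), 4011--4036.

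\bibitem{Ba} J. Barratt, \emph{Well-posedness for the generalised fractional BBM equation}, arXiv:2610.03288.

\bibitem{BK} J. L. Bona and H. Kalisch, \emph{Models for internal waves in deep water}, Discrete Contin. Dyn. Syst. 6 (2000), 1--20.

\bibitem{BJ} D. Bresch and P.-E. Jabin, \emph{Global existence of weak solutions for compressible Navier--Stokes equations: thermodynamically unstable pressure and anisotropic viscous stress tensor}, Ann. of Math. 188 (2018), 577--684.

\bibitem{BG} H. Brezis and T. Gallou\"et, \emph{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. 4 (1980), 677--681.

\bibitem{FRS} G. Fonseca, G. Rodr\'iguez-Blanco and W. Sandoval, \emph{Well-posedness and ill-posedness results for the regularized Benjamin--Ono equation in weighted Sobolev spaces}, arXiv:1304.6454.

\bibitem{GG} P. G\'erard and S. Grellier, \emph{The cubic Szeg\H{o} equation}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010), 761--810.

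\bibitem{HH} J. W. Helton and R. E. Howe, \emph{Integral operators: commutators, traces, index and homology}, Lecture Notes in Math. 345, Springer, 1973, 141--209.

\bibitem{HMW} R. Hunt, B. Muckenhoupt and R. Wheeden, \emph{Weighted norm inequalities for the conjugate function and Hilbert transform}, Trans. Amer. Math. Soc. 176 (1973), 227--251.

\bibitem{JP} S. Janson and J. Peetre, \emph{Higher order commutators of singular integral operators}, Lecture Notes in Math. 1070, Springer, 1984, 125--142.

\bibitem{Ka} T. Kato, \emph{On the Cauchy problem for the (generalized) Korteweg--de Vries equation}, Adv. Math. Suppl. Stud. 8, Academic Press, 1983, 93--128.

\bibitem{KSW} C. Klein, J.-C. Saut and Y. Wang, \emph{On the modified fractional Korteweg--de Vries and related equations}, arXiv:2010.05081.

\bibitem{OV} T. Ozawa and N. Visciglia, \emph{An improvement on the Br\'ezis--Gallou\"et technique for 2D NLS and 1D half-wave equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 1069--1079.

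\bibitem{Po} O. Pocovnicu, \emph{Traveling waves for the cubic Szeg\H{o} equation on the real line}, Anal. PDE 4 (2011), 379--404.

\bibitem{Th} J. Thirouin, \emph{Optimal bounds for the growth of Sobolev norms of solutions of a quadratic Szeg\H{o} equation}, Trans. Amer. Math. Soc. 371 (2019), 3673--3690.

\end{thebibliography}

\end{document}
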